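\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\emph{#1}}:}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{result*}{Main result}

\begin{document}
\title{Moving breathers in oscillator chains with superpolynomial coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that chains of identical oscillators with nearest-neighbor coupling can carry exact moving breathers which decay exponentially and leave no ripples behind. Such solutions exist for every symmetric single-well on-site potential if the coupling force is weak for small strains and then grows steeply, and they survive small symmetric perturbations of both potentials. The proof takes the tip scaling from the theory of high-energy waves in FPU-type chains and extends it to two simultaneous collisions. A separate variational argument covers the quartic FPU chain with harmonic pinning.
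\end{abstract}

\noindent Keywords: \emph{moving discrete breathers, high-energy limit, asymptotic analysis}\\
MSC (2020): 37K60, 34A33, 34E15

{\scriptsize\tableofcontents}

\section{Introduction}

Discreteness and nonlinearity together allow a lattice to keep vibrational energy on a few sites forever. The standard model for this effect is the chain
\begin{align}
\label{Eqn:Chain}
\ddot u_j+V'(u_j)=\Phi'(u_{j+1}-u_j)-\Phi'(u_j-u_{j-1}),\qquad j\in\Z,
\end{align}
with on-site potential $V$ and coupling potential $\Phi$. Its time-periodic and spatially localized solutions are called breathers, and their existence is well understood \cite{MA94,AKK01}.

In simulations, breathers often travel over long distances. It has therefore been asked since the 1990s whether \eqref{Eqn:Chain} has exact \emph{moving breathers}, see \cite{AC98,FK99,MS02} and the review \cite{FG08}. These are localized solutions which recur, shifted by some sites, after a fixed time but are not traveling waves. For even potentials the usual ansatz is
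\begin{align}
\label{Eqn:Ansatz}
u_j(t)=(-1)^j\,U(t+jT),
\end{align}
and leads to the advance-delay-differential equation
\begin{align}
\label{Eqn:Profile}
U''(t)+V'\big(U(t)\big)=-\Phi'\big(U(t)+U(t+T)\big)-\Phi'\big(U(t)+U(t-T)\big).
\end{align}
Every solution $U\neq0$ that vanishes at $\pm\infty$ gives a moving breather with speed $1/T$. Indeed, if \eqref{Eqn:Ansatz} were a traveling wave, then $-U$ would be a translate of $U$, which is impossible.

The obstacle is a resonance with the phonons. If $V''(0)$ and $\Phi''(0)$ are positive, the dispersion relation
\begin{align*}
\omega^2=V''(0)+4\Phi''(0)\cos^2(\omega T/2)
\end{align*}
of \eqref{Eqn:Profile} has real roots for every $T$. In contrast to the case of solitary waves in FPU-type chains, no choice of the speed removes them. Accordingly, the rigorous small-amplitude theory \cite{JS05,IJ05} yields profiles that approach a tiny periodic wave, whose amplitude is not known to vanish. Exact localized solutions are available for integrable lattices \cite{AL76} and for lattices that are computed backwards from a prescribed profile \cite{FZK99}. There is also numerical evidence that the ripples vanish at isolated speeds in some lattices of Schr\"odinger type \cite{MCKC06,Jam18}, and that specially designed long-range forces suppress them \cite{DY16}. To our knowledge, however, no moving breather has been proven to exist in any chain \eqref{Eqn:Chain} with $V''(0)>0$ and $\Phi''(0)>0$.

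We approach the problem from the side of large amplitudes. Herrmann \cite{Her15}, building on joint work with Matthies \cite{HM15}, showed that high-energy waves in FPU-type chains with exponentially growing forces consist of short collisions. Under a \emph{tip scaling} the neighboring bonds drop out, and each collision is described by the ODE $S''=2e^{-S}$. In those papers the scaling describes waves whose existence is already known. Here we use it to construct solutions, and we need a version for two adjacent bonds that collide at the same time.

\subsection{Steep couplings and the limit billiard}

We normalize the strain at which the coupling becomes stiff to $1$.

\begin{assumption}[properties of the potentials]
\label{Ass:Pot}
The function $V_0\in C^2(\R)$ is even with $V_0'>0$ on $(0,1]$. The functions $G_\delta\in C^1(\R)$, where $\delta>0$ ranges over a set accumulating at $0$, are odd and nonnegative on $[0,\infty)$. They satisfy
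\begin{align}
\label{Eqn:AssLimit}
g_\delta(S):=\delta G_\delta(1-\delta S)\quad\xrightarrow{\delta\to0}\quad e^{-S}
\end{align}
locally uniformly in $S\in\R$, as well as
\begin{align}
\label{Eqn:AssBound}
\delta G_\delta(r)\leq C_0\,r\,e^{-c_0(1-r)/\delta}\qquad\text{for}\quad 0\leq r\leq1
\end{align}
with positive constants $c_0$ and $C_0$.
\end{assumption}

Typical examples are
\begin{align}
\label{Eqn:Examples}
G_\delta(r)=2\delta^{-1}e^{-1/\delta}\sinh(r/\delta)\qquad\text{and}\qquad G_\delta(r)=p\,r^p\quad\text{with odd } p=1/\delta .
\end{align}
We say that the chain \eqref{Eqn:Chain} is \emph{of class $(\delta,\eta)$} if $V$ and $\Phi$ are even $C^2$-functions with
\begin{align}
\label{Eqn:Class}
|V''-V_0''|+|\Phi''-G_\delta'|\leq\eta\qquad\text{on}\quad[-2,2].
\end{align}

In the formal limit $\delta=\eta=0$, the oscillators move independently until a strain reaches $\pm1$. If only two neighbors are excited, their displacements $X$ and $-Y$ obey the billiard dynamics
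\begin{align}
\label{Eqn:Billiard}
\begin{aligned}
&\ddot X=-V_0'(X),\quad \ddot Y=-V_0'(Y)&&\text{while }|X+Y|<1,\\
&(\dot X,\dot Y)\mapsto(-\dot Y,-\dot X)&&\text{when }|X+Y|=1.
\end{aligned}
\end{align}
A positive time with $|X+Y|=1$ is an \emph{impact}, and it is \emph{transversal} if $\dot X+\dot Y\neq0$. We study the orbits that start from
\begin{align}
\label{Eqn:BilliardData}
X(0)=1,\qquad Y(0)=0,\qquad \dot X(0)=\dot Y(0)=-b<0.
\end{align}
An interval $[b_-,b_+]\subset(0,\infty)$ is called \emph{$k$-admissible} if the following holds.
\begin{enumerate}
\item For each $b\in[b_-,b_+]$ the first $k$ impacts exist and are transversal. We denote the $k$-th one by $\tau(b)$.
\item We have $|X|<1$ and $|Y|<1$ on $(0,\tau(b)]$.
\item The function $d(b):=X(\tau(b))-Y(\tau(b))$ satisfies $d(b_-)\,d(b_+)<0$.
\end{enumerate}
By transversality, $\tau$ and $d$ are continuous. Each zero $b$ of $d$ gives a compactly supported limit profile
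\begin{align}
\label{Eqn:Compacton}
U_b(t):=\begin{cases}
X(|t|)&\text{for }|t|\leq\tau(b),\\
Y(2\tau(b)-|t|)&\text{for }\tau(b)\leq|t|\leq2\tau(b),\\
0&\text{otherwise.}
\end{cases}
\end{align}
The next statement is elementary, and we defer its proof to Appendix \ref{App:Billiard}.

\begin{proposition}[admissible intervals]
\label{Prop:Billiard}
Every $V_0$ as in Assumption \ref{Ass:Pot} has a $1$-admissible interval. If $V_0(u)=u^2/2$, $n=2k-1$ with $k\geq1$, and $\gamma=\pi/(2n+2)$, then there is a $k$-admissible interval in which $b=\frac12\tan\gamma$ is the only zero of $d$. For this zero we have $2\tau(b)=n\pi$ and
\begin{align}
\label{Eqn:Explicit}
U_b(t)=\tfrac12\big(\cos t+Z(t)\big)\qquad\text{for}\quad|t|\leq n\pi,
\end{align}
where $Z(t)=\cos(t+\gamma)/\cos\gamma$ on $[0,\pi-2\gamma]$ and $Z(t+\pi-2\gamma)=-Z(t)$.
\end{proposition}

\subsection{Main result and discussion}

The following summary combines Proposition \ref{Prop:Billiard} with Theorems \ref{Thm:Main} and \ref{Thm:Power}.

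\begin{result*}
In each of the following cases, \eqref{Eqn:Chain} has a moving breather \eqref{Eqn:Ansatz} whose profile decays exponentially.
\begin{enumerate}
\item $V_0$ and $G_\delta$ satisfy Assumption \ref{Ass:Pot}, the chain is of class $(\delta,\eta)$, and $\delta+\eta$ is sufficiently small.
\item In addition $V_0(u)=u^2/2$, an odd number $n\geq1$ is given, and $\delta+\eta$ is small depending on $n$. Then the breather can be chosen such that $T\to n\pi$ and $U$ tends uniformly to the profile \eqref{Eqn:Explicit} as $\delta+\eta\to0$.
\item $V'(u)=u$ and $\Phi'(r)=\kappa r+|r|^{p-1}r$ with $p>1$ and $0\leq\kappa<1/(4n)$ for some odd $n\geq1$. Here $T=n\pi$.
\end{enumerate}
\end{result*}

The first part applies to the chain
\begin{align*}
\ddot w_j+w_j+\beta w_j^3=\varepsilon\big(\sinh(w_{j+1}-w_j)-\sinh(w_j-w_{j-1})\big)
\end{align*}
for every $\beta\geq0$ and all small $\varepsilon>0$. For $\beta=0$ we set $w_j=u_j/\delta$ and $\varepsilon=2\delta^{-2}e^{-1/\delta}$, which produces the first force in \eqref{Eqn:Examples}. For $\beta>0$ we set $w_j(t)=u_j(\sqrt\beta\,t/\delta)/\delta$ and $\varepsilon=2\beta\delta^{-4}e^{-1/\delta}$, so that $V_0(u)=u^4/4$ and $\eta=\delta^2/\beta$. The amplitude grows like $\ln(1/\varepsilon)$, so this is a high-energy limit in the sense of \cite{Her15}. Another example is the sine-Gordon chain, $V'(u)=\sin u$, with $\Phi'(r)=\kappa r+r^p$ for all small $\kappa\geq0$ and all large odd $p$. Here one rescales $u$ by the factor $p^{1/(p-1)}$, which tends to $1$.

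Since \eqref{Eqn:Class} describes a $C^2$-neighborhood, moving breathers exist for an open set of even potentials. They require neither integrability nor a tuning of the lattice, because adjusting the speed suffices to remove the ripples. The second and third parts show that they can be arbitrarily slow, with about $n/2$ oscillations per step along the chain.

The billiard alone does not explain these results. In the limit profile \eqref{Eqn:Compacton}, one particle hits both of its neighbors at $t=0$, and the collision rule is undefined for such an event. In our shooting argument this puts the limit solution on the boundary of the parameter range. The missing sign condition is the strict inequality $I>b$ in Proposition \ref{Prop:Double}, which is visible only under the tip scaling.

Some ingredients have precedents. Impact models were used in \cite{GM08} to find explicit standing breathers, and compact traveling pulses in a chain of colliding oscillators appear in \cite{RP12}. Shooting between the fixed sets of two reversing symmetries is a classical device. The third part of the main result needs no asymptotics. It uses a cancellation at special speeds which is analogous to the antiresonance for traveling waves in mass-in-mass lattices \cite{KSX16,FGW20}.

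We make no claim about uniqueness or stability. Our proofs also need both an on-site force and an anharmonic coupling, so the cases $V=0$ and $\Phi'(r)=\kappa r$ are not settled here.

\section{Asymptotic analysis}

We cut the profile into the pieces $x_j(t)=U(t+jT)$ with $|t|\leq T/2$. Then \eqref{Eqn:Profile} becomes
\begin{align}
\label{Eqn:Staggered}
\ddot x_j+V'(x_j)=-\Phi'(x_j+x_{j+1})-\Phi'(x_{j-1}+x_j).
\end{align}
We write $z_j=(x_j,\dot x_j)$ and $\mathcal R(x,v)=(x,-v)$, and look for solutions with
\begin{align}
\label{Eqn:BC}
z_{-j}(0)=\mathcal Rz_j(0),\qquad z_j(T/2)=\mathcal Rz_{-1-j}(T/2)\qquad\text{for all}\quad j\geq0.
\end{align}
The first condition implies $x_{-j}(t)=x_j(-t)$. The second then says that $z_j(T/2)=z_{j+1}(-T/2)$ for all $j\in\Z$, so the pieces join to an even $C^2$-solution of \eqref{Eqn:Profile}.

From now on we fix a $k$-admissible interval and put
\begin{align*}
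\lambda:=\sqrt{\delta+\eta}.
\end{align*}
The constants $c$ and $C$ may change from line to line but depend neither on $\delta$ and $\eta$ nor on the particular chain of class $(\delta,\eta)$.

The displacements and strains of our breathers will be bounded by $1+o(1)$ as $\lambda\to0$. We may therefore modify the potentials outside a neighborhood of $[-1,1]$ and assume that $V_0''$ is bounded, that $V_0'>0$ on $(0,\infty)$, and that \eqref{Eqn:Class} holds on $\R$. Solutions of $\ddot x=-V_0'(x)$ are called \emph{free}. Their flow $\varphi_t$ on $\R^2$ fixes the origin and is Lipschitz, uniformly for bounded $t$.

Finally, the primitive $W_\delta(r):=\int_0^rG_\delta$ is nonnegative. By \eqref{Eqn:AssLimit}, \eqref{Eqn:AssBound}, and dominated convergence it satisfies
\begin{align}
\label{Eqn:W}
W_\delta(1-\delta S)=\int_S^{1/\delta}g_\delta\leq Ce^{-c_0S}\quad\text{for }0\leq S\leq1/\delta,\qquad W_\delta(1-\delta S)\xrightarrow{\delta\to0}e^{-S}.
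\end{align}

\subsection{Tip scaling}

We begin with the collision in a single bond. This is the tip scaling of \cite{Her15}, applied to an initial-value problem. All limits refer to a sequence $\delta\to0$.

\begin{proposition}[single collision]
\label{Prop:Single}
Let the functions $\rho_\delta$ have uniformly bounded derivatives on a common interval $[0,t_0]$ and solve
\begin{align}
\label{Eqn:SingleODE}
\ddot\rho_\delta=-2G_\delta(\rho_\delta)+f_\delta,\qquad\text{where}\quad\int_0^t|f_\delta|\leq Ct+o(1)
\end{align}
uniformly in $t$. Suppose that
\begin{align*}
\rho_\delta(0)\to1,\qquad \frac{1-\rho_\delta(0)}{\delta}\to\infty,\qquad\dot\rho_\delta(0)\to q>0.
\end{align*}
Then $\int_0^tG_\delta(\rho_\delta)\to q$ for every sufficiently small $t>0$.
\end{proposition}

\begin{proof}
\step{Approach to the tip}
The energy $E_\delta:=\dot\rho_\delta^2+4W_\delta(\rho_\delta)$ has the derivative $2\dot\rho_\delta f_\delta$. By \eqref{Eqn:W} we thus have
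\begin{align}
\label{Eqn:SingleEnergy}
E_\delta(t)=q^2+O(t)+o(1).
\end{align}
Choose $t_1>0$ such that $\rho_\delta>0$ and $E_\delta\geq q^2/2$ on $[0,t_1]$ for small $\delta$. Choose $L>0$ such that $4W_\delta\leq q^2/4$ on $[0,1-L\delta]$. On $[0,t_1]$ this gives
\begin{align}
\label{Eqn:SingleSpeed}
|\dot\rho_\delta|\geq q/2\qquad\text{whenever}\quad\rho_\delta\leq1-L\delta .
\end{align}
In particular, $\rho_\delta$ increases until it reaches $1-L\delta$ at a time $t_\delta\to0$.

\step{Limit ODE}
The function $S_\delta(y):=\big(1-\rho_\delta(t_\delta+\delta y)\big)/\delta$ satisfies
\begin{align*}
S_\delta''(y)=2g_\delta\big(S_\delta(y)\big)-\delta f_\delta(t_\delta+\delta y),\qquad S_\delta(0)=L,\qquad S_\delta'(0)\to-\sqrt{q^2-4e^{-L}},
\end{align*}
and the term with $f_\delta$ tends to $0$ in $L^1_{\mathrm{loc}}$. By \eqref{Eqn:AssLimit} and continuous dependence, $S_\delta$ converges in $C^1_{\mathrm{loc}}$ to a solution of $S''=2e^{-S}$, namely to
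\begin{align*}
S(y)=2\ln\Big(\frac2q\cosh\frac{q(y-y_0)}2\Big)\qquad\text{with some } y_0>0.
\end{align*}

\step{Transferred momentum}
At a time $t_\delta+O(\delta)$ we therefore have $\rho_\delta<1-L\delta$ and $\dot\rho_\delta<0$. By \eqref{Eqn:SingleSpeed}, the bound $\dot\rho_\delta\leq-q/2$ then holds up to $t_1$. For any $t'\in(0,t_1)$, both $G_\delta(\rho_\delta)$ and $W_\delta(\rho_\delta)$ hence tend to $0$ uniformly on $[t',t_1]$, and \eqref{Eqn:SingleEnergy} yields $\dot\rho_\delta(t')=-q+O(t')+o(1)$. Integrating \eqref{Eqn:SingleODE} over $[0,t']$, we find
\begin{align*}
\int_0^tG_\delta(\rho_\delta)=q+O(t')+o(1)\qquad\text{for}\quad t'\leq t\leq t_1.
\end{align*}
The claim follows because $t'$ is arbitrary.
\end{proof}

\subsection{Scaling of the double collision}

Near $t=0$ both bonds of particle $0$ are close to the critical strain, and each is the time reversal of the other. The tip scaling now leads to
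\begin{align}
\label{Eqn:DoubleODE}
S''(y)=2e^{-S(y)}+e^{-S(-y)},\qquad S(0)=s,\qquad S'(0)=-b,
\end{align}
which is an ODE system for the pair $\big(S(y),S(-y)\big)$ on $y\geq0$. We have no formula for its solution, but an integral identity provides the sign that we need.

\begin{proposition}[double collision]
\label{Prop:Double}
For $s,b>0$, the solution of \eqref{Eqn:DoubleODE} exists globally, and the numbers
\begin{align*}
I:=\int_0^\infty e^{-S}\dd y,\qquad J:=\int_{-\infty}^0e^{-S}\dd y
\end{align*}
satisfy
\begin{align}
\label{Eqn:Sign}
0<I-b\leq2J\leq 2e^{-s}/b.
\end{align}
Moreover, let the functions $\rho_\delta$ have uniformly bounded derivatives on $[-t_0,t_0]$ and satisfy
\begin{align*}
\big|\ddot\rho_\delta(t)+2G_\delta\big(\rho_\delta(t)\big)+G_\delta\big(\rho_\delta(-t)\big)\big|\leq C,\qquad\frac{1-\rho_\delta(0)}\delta\to s,\qquad\dot\rho_\delta(0)\to b.
\end{align*}
Then $\int_0^tG_\delta(\rho_\delta)\to I$ and $\int_{-t}^0G_\delta(\rho_\delta)\to J$ for every sufficiently small $t>0$.
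\end{proposition}

\begin{proof}
\step{Shape of the solution}
The function $S$ is convex, so $S(y)\geq s-by$. This excludes blow-up and gives $J\leq e^{-s}/b$. If $S'$ were nonpositive on $[0,\infty)$, we would have $S''\geq2e^{-s}$ there, which is absurd. Hence $S$ grows at least linearly at both ends, and $F:=e^{-S}$ decays exponentially.

\step{Integral identity}
With $N(y):=\int_0^yF$, one integration of \eqref{Eqn:DoubleODE} gives
\begin{align*}
S'(y)=-b+2N(y)+J-\int_{-\infty}^{-y}F(\tilde y)\dd\tilde y .
\end{align*}
We multiply by $F$ and integrate over $\R$. Since $\int FS'=0$, $\int F=I+J$, and $\int2FN=I^2-J^2$, the result is
\begin{align*}
(I+J)(I-b)=\iint_{y+\tilde y<0}F(y)F(\tilde y)\dd y\dd\tilde y .
\end{align*}
The right-hand side is positive. It is at most $2J(I+J)$ because $y$ or $\tilde y$ is negative on the domain of integration. This proves \eqref{Eqn:Sign}.

\step{Convergence}
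The function $S_\delta(y):=(1-\rho_\delta(\delta y))/\delta$ solves
\begin{align*}
S_\delta''(y)=2g_\delta\big(S_\delta(y)\big)+g_\delta\big(S_\delta(-y)\big)+O(\delta),
\end{align*}
so $S_\delta\to S$ in $C^1_{\mathrm{loc}}$. Choose $y_1,c>0$ with $S(\pm y_1)>0$ and $\pm S'(\pm y_1)>2c$. For small $t$ we have $\rho_\delta>0$ on $[-t,t]$ and therefore $S_\delta''\geq-C\delta$ for $|y|\leq t/\delta$. If also $Ct\leq c$, we obtain
\begin{align*}
S_\delta(y)\geq c\,(|y|-y_1)\qquad\text{for}\quad y_1\leq|y|\leq t/\delta.
\end{align*}
By \eqref{Eqn:AssBound}, dominated convergence applies to $\int_0^{\pm t}G_\delta(\rho_\delta)=\int_0^{\pm t/\delta}g_\delta(S_\delta)$.
\end{proof}

\subsection{Shooting problem and its limit}

By transversality and compactness there is $h_0>0$ with $2h_0<\min\tau$ such that the orbits \eqref{Eqn:Billiard}+\eqref{Eqn:BilliardData} have the following properties for all $b\in[b_-,b_+]$.
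\begin{itemize}
\item We have $|X|<1$ and $|Y|<r_0$ on $(0,\tau(b)+2h_0]$, with a constant $r_0<1$.
\item The interval $|t-\tau(b)|\leq2h_0$ contains no impact other than $\tau(b)$, and $\dot X+\dot Y$ does not vanish on it.
\item For $b=b_\pm$, the function $X-Y$ does not vanish on that interval.
\end{itemize}

Only the two central bonds
\begin{align*}
\rho_+:=x_0+x_1,\qquad\rho_-:=x_{-1}+x_0
\end{align*}
are meant to collide. In all other bonds of \eqref{Eqn:Staggered} we replace $\Phi'$ by $\Phi'-(1-\chi)G_\delta$. Here $\chi$ is a smooth even cutoff function which equals $1$ on $[-r_0,r_0]$ and has compact support in $(-1,1)$. By \eqref{Eqn:AssBound} and \eqref{Eqn:Class}, the new force is bounded by $\lambda^2|r|$ for small $\delta$. We show below that the cutoff is never active.

Let $h>0$ be small and $M>0$ large, to be fixed in Proposition \ref{Prop:Limit}. The shooting parameters range over the compact convex set $\mathcal K\subset\R^4\times\ell^2$ given by
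\begin{align*}
|\alpha-1|\leq h,\qquad M\delta\leq a\leq h,\qquad b_-\leq b\leq b_+,\qquad|\vartheta|\leq h_0,\qquad|\zeta_j|\leq\lambda^{j-1}\quad(j\geq2),
\end{align*}
where $\zeta_j\in\R^2$. Let $P$ be the free solution with $P(0)=\alpha$ and $\dot P(0)=0$. We prescribe
\begin{align*}
z_0(0)=(\alpha,0),\qquad z_1(0)=\varphi_{-a}\big(1-P(a),b\big),\qquad z_j(0)=\zeta_j\quad(j\geq2),
\end{align*}
as well as $z_{-j}(0)=\mathcal Rz_j(0)$, and we put
\begin{align*}
T:=2\big(\tau(b)+\vartheta\big).
\end{align*}
Under the free motion, $\rho_+$ would reach $1$ at time $a$. Hence
\begin{align}
\label{Eqn:Gap}
\rho_\pm(0)=1-a\big(b+O(a)\big),\qquad\dot\rho_\pm(0)=\pm b+O(a).
\end{align}

The modified system is an ODE in $\ell^2$ with locally Lipschitz right-hand side. It is invariant under $(j,t)\mapsto(-j,-t)$, so $x_{-j}(t)=x_j(-t)$ and $\rho_-(t)=\rho_+(-t)$.

\begin{proposition}[a priori bounds]
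\label{Prop:Tail}
For small $\lambda$, the solution exists for all times and depends continuously on the parameters in $\mathcal K$. On any fixed bounded time interval we have $|z_j|\leq C$ for all $j$ and
\begin{align}
\label{Eqn:Tail}
|z_j(t)|\leq C\lambda^{|j|-1},\qquad\big|z_j(t)-\varphi_t\big(z_j(0)\big)\big|\leq C\lambda^{|j|}\qquad\text{for}\quad|j|\geq2.
\end{align}
\end{proposition}

\begin{proof}
All forces other than $G_\delta(\rho_\pm)$ are bounded by a constant times the modulus of their argument. Therefore
\begin{align*}
E:=\tfrac12\sum_j|z_j|^2+W_\delta(\rho_+)+W_\delta(\rho_-)
\end{align*}
satisfies $|\dot E|\leq CE$. Since $E(0)\leq C$ by \eqref{Eqn:W} and \eqref{Eqn:Gap}, we get global existence, continuous dependence, and $|z_j|\leq C$.

For $|j|\geq2$ we have
\begin{align}
\label{Eqn:TailODE}
|\ddot x_j+V_0'(x_j)|\leq C\lambda^2\big(|x_{j-1}|+|x_j|+|x_{j+1}|\big).
\end{align}
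For $\Lambda\geq1$ consider the bounded weights $w_j:=\min\{\lambda^{1-|j|},\Lambda\}$, which satisfy $w_j\leq w_{j\pm1}/\lambda$. The function $\nu(t):=\sup_{|j|\geq2}w_j|z_j(t)|$ obeys $\nu(t)\leq1+C\int_0^t(1+\nu)$ with $C$ independent of $\Lambda$. Gronwall's lemma and $\Lambda\to\infty$ give the first bound in \eqref{Eqn:Tail}. The right-hand side of \eqref{Eqn:TailODE} is thus $O(\lambda^{|j|})$, which implies the second bound.
\end{proof}

The second condition in \eqref{Eqn:BC} holds for $j=1$ and $j=0$ if and only if the four quantities
\begin{align*}
(D_1,D_2)&:=\varphi_{a-T/2}\big(z_1(T/2)\big)-\varphi_{a-T/2}\big(\mathcal Rz_{-2}(T/2)\big),\\
D_3&:=x_0(T/2)-x_{-1}(T/2),\\
D_4&:=\dot x_0(T/2)+\dot x_{-1}(T/2)
\end{align*}
vanish. We pair $D_1,D_2,D_3,D_4$ with the parameters $\alpha,a,b,\vartheta$, in this order.

\begin{proposition}[sign conditions]
\label{Prop:Limit}
One can fix $h$ and $M$ such that the following holds for all sufficiently small $\lambda$. The cutoff is inactive for $|t|\leq T/2$ and all parameters in $\mathcal K$. Each $D_i$ is positive on one and negative on the other of the two faces of $\mathcal K$ on which its paired parameter is extremal.
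\end{proposition}

\begin{proof}
Consider any sequence of chains with $\lambda\to0$, together with points in $\mathcal K$. After passing to a subsequence, $\alpha$, $a$, $b$, and $\vartheta$ converge, and $a/\delta\to m\in[M,\infty]$. We denote the limits of the four parameters by the same letters. It suffices to verify the asserted strict inequalities in every such limit.

\step{Free motion and regular impacts}
By Proposition \ref{Prop:Tail}, the three central particles satisfy
\begin{align}
\label{Eqn:Core}
\begin{split}
\ddot x_0+V_0'(x_0)&=-G_\delta(\rho_+)-G_\delta(\rho_-)+O(\lambda^2),\\
\ddot x_{\pm1}+V_0'(x_{\pm1})&=-G_\delta(\rho_\pm)+O(\lambda^2).
\end{split}
\end{align}
Along a further subsequence they converge locally uniformly to limits $\bar x_{-1},\bar x_0,\bar x_1$, with bonds $\bar\rho_\pm$. Where both $|\bar\rho_\pm|<1$, the limits are free by \eqref{Eqn:AssBound} and the velocities converge locally uniformly. For particle $1$ this requires only $|\bar\rho_+|<1$.

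Suppose such a free phase ends at a time $t_*$ at which exactly one bond $\bar\rho$ reaches a value $\sigma\in\{-1,1\}$, with velocity $\sigma q$ and $q>0$. Choose times $t_\delta\nearrow t_*$ so slowly that the velocities at $t_\delta$ converge to the incoming limit velocities and $(1-\sigma\rho(t_\delta))/\delta\to\infty$. Then Proposition \ref{Prop:Single} applies to $\sigma\rho(t_\delta+\cdot)$. Integrating \eqref{Eqn:Core}, we see that the velocities of both particles of this bond jump by $-\sigma q$ and that another free phase begins. This is the reflection law in \eqref{Eqn:Billiard}.

\step{First collision for $m=\infty$}
If $a>0$, the limit is free up to time $a$. During this phase $\bar\rho_-$ decreases, and at time $a$ the bond $\bar\rho_+$ has a regular impact with $q=b+\dot P(a)$. Consequently
\begin{align}
\label{Eqn:Out1}
\big(\bar x_1,\dot{\bar x}_1\big)(a+)=\big(1-P(a),-\dot P(a)\big).
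\end{align}

If $a=0$, both bonds are positive on a fixed short interval, so $\ddot\rho_-\leq C$ there by \eqref{Eqn:Core}. With \eqref{Eqn:Gap} we get $\rho_-(t)\leq\rho_-(0)-bt/2$ on a fixed interval $[0,t_0]$, and \eqref{Eqn:AssBound} yields
\begin{align*}
\int_0^{t_0}G_\delta(\rho_-)\leq C\exp\Big(-c_0\frac{1-\rho_-(0)}\delta\Big)\to0 .
\end{align*}
Proposition \ref{Prop:Single} therefore applies to $\rho_+$ with $q=b$, and \eqref{Eqn:Out1} remains true.

\step{First collision for $m<\infty$}
Now $a=0$, and Proposition \ref{Prop:Double} applies to $\rho_+$ with $s=bm\geq b_-M$. Integrating \eqref{Eqn:Core} gives
\begin{align}
\label{Eqn:Out2}
\big(\bar x_1,\dot{\bar x}_1\big)(0+)=(1-\alpha,\,b-I),\qquad\dot{\bar x}_0(0+)=-I-J,\qquad\dot{\bar x}_{-1}(0+)=-b-J.
\end{align}

\step{Later times}
Let $\mu:=h+e^{-b_-M}$. In all cases we have $\bar\rho_\pm(a)\leq1$, and \eqref{Eqn:Sign} shows that at time $a+$
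\begin{align*}
(\bar x_{-1},\bar x_0,\bar x_1)=(0,1,0)+O(\mu),\qquad(\dot{\bar x}_{-1},\dot{\bar x}_0,\dot{\bar x}_1)=(-b,-b,0)+O(\mu).
\end{align*}
Both bonds initially decrease at a rate of at least $b_-/2$. Hence the motion is free on $(a,t_1]$ for some $t_1>0$ that does not depend on the parameters or on small $\mu$.

On $[t_1,\tau(b)+2h_0]$ we compare the limit with the triple $(Y,X,0)$. For this triple, the bond $\rho_+=X$ stays away from $\pm1$ and the bond $\rho_-=X+Y$ has only transversal impacts. Such orbits and their impact times depend continuously on the data, uniformly in $b\in[b_-,b_+]$. If $\mu$ is small, the first step thus applies successively to $k$ regular impacts of $\bar\rho_-$, and $\bar x_1$ remains free. Moreover, $(\bar x_{-1},\bar x_0,\bar x_1)$ is as close to $(Y,X,0)$ on $[0,\tau(b)+2h_0]$ as we wish, and so are the velocities at the times $\tau(b)\pm h_0$.

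We fix $h$ and $M$ so that this closeness has three consequences. First, $|\bar x_{\pm1}|<r_0$, which by \eqref{Eqn:Tail} makes the cutoff inactive. Second, the limit of $D_3$ has the sign of $d(b_\pm)$ if $b=b_\pm$. Third, for $\vartheta=\pm h_0$ the limit of $D_4$ has the sign of $\dot X+\dot Y$ at $\tau(b)\pm h_0$. These two signs are opposite and, by continuity, independent of $b$.

\step{Signs of $D_1$ and $D_2$}
Since $\bar x_1$ is free after time $a$ and $z_{-2}\to0$, the pair $(D_1,D_2)$ converges to the state of particle $1$ in \eqref{Eqn:Out1} or \eqref{Eqn:Out2}. On the faces $\alpha=1\pm h$ we get
\begin{align*}
D_1\to1-P(a)=\mp h+O(h^2),
\end{align*}
which has the sign of $\mp h$ because $h$ is small. On the face $a=h$ we get $D_2\to-\dot P(h)>0$, since $V_0'$ is positive near $1$. On the face $a=M\delta$ we have $m=M$, and \eqref{Eqn:Sign} gives $D_2\to b-I<0$.
\end{proof}

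\subsection{Existence and shape of the breathers}

\begin{theorem}[moving breathers for steep couplings]
\label{Thm:Main}
Let Assumption \ref{Ass:Pot} hold and let $[b_-,b_+]$ be $k$-admissible. If $\lambda=\sqrt{\delta+\eta}$ is sufficiently small, then for every chain of class $(\delta,\eta)$ there are $T>0$ and an even solution $U\neq0$ of \eqref{Eqn:Profile} with
\begin{align}
\label{Eqn:Decay}
|U(t)|+|U'(t)|\leq C\lambda^{j-1}\qquad\text{for}\quad|t|\geq(j-\tfrac12)T,\quad j\geq1.
\end{align}
Any sequence of these solutions with $\lambda\to0$ has a subsequence along which $T\to2\tau(b)$ and $\|U-U_b\|_\infty\to0$ for some zero $b\in[b_-,b_+]$ of $d$.
\end{theorem}

\begin{proof}
\step{Fixed point}
Write $(p_1,p_2,p_3,p_4)=(\alpha,a,b,\vartheta)$, and let $\Pi_i$ be the nearest-point projection of $\R$ onto the range of $p_i$. By Proposition \ref{Prop:Limit} there are signs $\sigma_i$ such that $\sigma_iD_i$ is positive where $p_i$ is maximal and negative where $p_i$ is minimal. We define a map on $\mathcal K$ by
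\begin{align*}
p_i&\mapsto\Pi_i(p_i-\sigma_iD_i),\\
\zeta_j&\mapsto\Big(\zeta_j-\varphi_{-T/2}\big(z_j(T/2)\big)\Big)+\varphi_{-T/2}\big(\mathcal Rz_{-1-j}(T/2)\big).
\end{align*}
By \eqref{Eqn:Tail}, both terms in the second line are $O(\lambda^j)$ uniformly in $j$. Their sum is hence at most $\lambda^{j-1}$ in modulus. The map thus sends $\mathcal K$ continuously into itself and has a fixed point by Schauder's theorem.

At a fixed point no $p_i$ is extremal, because of the sign conditions. Therefore all $D_i$ vanish, which is the second condition in \eqref{Eqn:BC} for $j=0,1$. The equation for $\zeta_j$ is the same condition for $j\geq2$. As the cutoff is inactive, we have solved \eqref{Eqn:Staggered}+\eqref{Eqn:BC}. The resulting profile satisfies $U(0)=\alpha>0$, and \eqref{Eqn:Decay} follows from Proposition \ref{Prop:Tail}.

\step{Limit profile}
Take a sequence of fixed points with $\lambda\to0$ and pass to the limit as in the proof of Proposition \ref{Prop:Limit}. In view of \eqref{Eqn:Sign} and \eqref{Eqn:Out2}, the identity $D_2=0$ excludes $m<\infty$. By \eqref{Eqn:Out1} it then forces $a=0$, and $D_1=0$ gives $\alpha=1$. The limit triple is therefore exactly $(Y,X,0)$.

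The choice of $h_0$ and $D_4=0$ now imply $\vartheta=0$, and $D_3=0$ means $d(b)=0$. Together with \eqref{Eqn:Decay} this proves $U\to U_b$ uniformly. In particular, all displacements and strains are bounded by $1+o(1)$, so the initial modification of the potentials has no effect.
\end{proof}

If $V(u)=u^2/2$ holds exactly, the breathers near \eqref{Eqn:Explicit} have $T=n\pi$ without any error term. Indeed, $\Sigma:=\sum_ju_j$ then solves $\ddot\Sigma+\Sigma=0$, is close to $1$ at $t=0$, and satisfies $\Sigma(t+T)=-\Sigma(t)$. This explains the choice of $T$ in Appendix \ref{App:Power}.

\appendix
\section{Proof of Proposition \ref{Prop:Billiard}}
\label{App:Billiard}

\step{General on-site potentials}
Admissibility involves only the values of $V_0$ on $[-1,1]$, so we may assume $V_0'>0$ on $(0,\infty)$. Let $X$ and $Y$ be the solutions of $\ddot x=-V_0'(x)$ with the data \eqref{Eqn:BilliardData}, ignoring all impacts. Let $t_*=t_*(b)$ be the first time with $X=-\frac12$. Conservation of energy gives
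\begin{align*}
\dot X<-b\quad\text{and}\quad|\dot Y|\leq b\qquad\text{on}\quad(0,t_*].
\end{align*}
Hence $t_*$ is continuous in $b$, we have $bt_*<\frac32$, and $\dot X+\dot Y<0$ on $[0,t_*]$.

Consider the continuous function $e(b):=Y(t_*)+\frac12$. It tends to $\frac12$ as $b\to0$ because the amplitude of $Y$ tends to $0$. It tends to $-1$ as $b\to\infty$ because $\dot X/b$ and $\dot Y/b$ converge uniformly to $-1$ on $[0,t_*]$.

If $e(b)=0$, then $t_*$ is the first impact, and it is transversal. We also have $|X|<1$ and $|Y|<1$ on $(0,t_*]$. For $Y$ this holds because a path from $0$ to $-\frac12$ that visits $\pm1$ has length at least $\frac32>bt_*$. The first two admissibility conditions with $k=1$ therefore hold near every zero of $e$. There the three statements $e>0$, $\tau>t_*$, and $d=2X(\tau)+1<0$ are equivalent, and likewise with all inequalities reversed.

Now put
\begin{align*}
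b_2:=\inf\{b:e(b)<0\},\qquad b_1:=\sup\{b<b_2:e(b)>0\}.
\end{align*}
Then $e$ vanishes on $[b_1,b_2]$. There are $b_-<b_1$ and $b_+>b_2$, arbitrarily close to this interval, with $e(b_-)>0>e(b_+)$. If they are close enough, $[b_-,b_+]$ is $1$-admissible.

\step{Harmonic on-site potential}
The difference $X-Y=\cos t$ is not affected by the impacts. The sum $X+Y$ equals $\cos t-2b\sin t$ until it reaches $-1$ at time $\pi-2\arctan(2b)$, with velocity $-2b$, and then continues antiperiodically. All impacts are thus transversal, and
\begin{align*}
\tau(b)=k\big(\pi-2\arctan(2b)\big),\qquad d(b)=\cos\tau(b).
\end{align*}
For $2b=\tan\gamma$ we find $\tau(b)=n\pi/2$, so $d$ has a simple zero. In this case
\begin{align*}
X=\tfrac12(Z+\cos t),\qquad Y=\tfrac12(Z-\cos t).
\end{align*}
These functions can have modulus $1$ only if $t$ is a multiple of both $\pi$ and $\pi-2\gamma=n\pi/(n+1)$, which does not happen in $(0,n\pi/2]$. Every small interval around $b$ is therefore $k$-admissible. Formula \eqref{Eqn:Explicit} follows from \eqref{Eqn:Compacton} since $Z$ is even and $n\pi$-periodic. \qed

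\section{Power-law couplings with harmonic pinning}
\label{App:Power}

Here we maximize an indefinite quadratic form over force profiles. Dual variational problems of this kind are familiar from the nonlinear Helmholtz equation \cite{EW15}, and compactness is recovered as in \cite{Lio84}.

\begin{theorem}[moving breathers for power laws]
\label{Thm:Power}
Let $n\geq1$ be odd, $p>1$, and $0\leq\kappa<1/(4n)$. For $V'(u)=u$, $\Phi'(r)=\kappa r+|r|^{p-1}r$, and $T=n\pi$, equation \eqref{Eqn:Profile} has an exponentially decaying solution $U\neq0$.
\end{theorem}

\begin{proof}
\step{Integral equation}
Put $A(t):=-\sin(t+T/2)$ for $|t|\leq T/2$ and $A(t):=0$ otherwise. Since $n$ is odd, $-(A''+A)$ is the sum of the Dirac masses at $\pm T/2$. The kernel
\begin{align*}
K(t):=A(t+T/2)+A(t-T/2)
\end{align*}
equals $-\sin|t|$ on $[-T,T]$ and vanishes elsewhere. It satisfies
\begin{align*}
\|K\|_1=4n,\qquad\widehat K(\omega)=\frac{4\cos^2(\omega T/2)}{\omega^2-1}.
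\end{align*}
Suppose a continuous function $R\neq0$ solves
\begin{align}
\label{Eqn:Integral}
R=K*\Phi'(R).
\end{align}
Then $U:=A*\Phi'(R)$ satisfies $U(\cdot+T/2)+U(\cdot-T/2)=R$ and hence \eqref{Eqn:Profile}.

Because $4n\kappa<1$, the series $K_\kappa:=K+\kappa\,K*K+\kappa^2K*K*K+\dots$ defines an even, continuous, and exponentially decaying function. For bounded $R$, equation \eqref{Eqn:Integral} is equivalent to $R=K_\kappa*(|R|^{p-1}R)$.

\step{Maximizing sequences}
Let $s:=(p+1)/p\in(1,2)$ and
\begin{align*}
\mathcal Q(F):=\langle F,K_\kappa*F\rangle,\qquad m:=\sup\{\mathcal Q(F):\|F\|_s=1\}.
\end{align*}
The number $m$ is finite by Young's inequality. It is positive because $\widehat K_\kappa=\widehat K/(1-\kappa\widehat K)$ takes positive values. For a maximizing sequence $F_l$ and $R_l:=K_\kappa*F_l$ we have
\begin{align*}
\mathcal Q(F_l)\leq\|R_l\|_{p+1}\leq\|R_l\|_s^{1/p}\|R_l\|_\infty^{1-1/p}\leq C\|R_l\|_\infty^{1-1/p}.
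\end{align*}
After translations we may thus assume $|\langle K_\kappa,F_l\rangle|=|R_l(0)|\geq c$. A subsequence of $F_l$ then converges weakly in $L^s$ to some $F\neq0$.

\step{Existence of a maximizer}
Let the superscripts $\mathrm{i}$ and $\mathrm{o}$ denote the parts of a function inside and outside $[-L,L]$. By dominated convergence, $K_\kappa*F_l^{\mathrm i}\to K_\kappa*F^{\mathrm i}$ strongly in $L^{p+1}$. We pass to the limit in
\begin{align*}
\mathcal Q(F_l)=\langle F_l^{\mathrm i}+2F_l^{\mathrm o},K_\kappa*F_l^{\mathrm i}\rangle+\mathcal Q(F_l^{\mathrm o})
\end{align*}
and use the weak lower semicontinuity of the norm. This yields
\begin{align*}
m\leq\langle F^{\mathrm i}+2F^{\mathrm o},K_\kappa*F^{\mathrm i}\rangle+m\big(1-\|F^{\mathrm i}\|_s^s\big)^{2/s}.
\end{align*}
With $\mu:=\|F\|_s^s\in(0,1]$ and $L\to\infty$ we obtain
\begin{align*}
m\leq\mathcal Q(F)+m(1-\mu)^{2/s}\leq m\big(\mu^{2/s}+(1-\mu)^{2/s}\big).
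\end{align*}
Since $2/s>1$, this forces $\mu=1$ and $\mathcal Q(F)=m$. The Euler--Lagrange equation is $K_\kappa*F=m|F|^{s-2}F$. Consequently $R:=m^{-1/(p-1)}|F|^{s-2}F$ is continuous, vanishes at infinity, and solves \eqref{Eqn:Integral}.

\step{Decay}
For $t\geq T$, the function $\nu(t):=\sup_{|t'|\geq t}|R(t')|$ satisfies
\begin{align*}
\nu(t)\leq4n\big(\kappa+\nu(t-T)^{p-1}\big)\,\nu(t-T)
\end{align*}
by \eqref{Eqn:Integral}. The prefactor tends to $4n\kappa<1$ as $t\to\infty$. Hence $R$, $U$, and $U'$ decay exponentially.
\end{proof}

\end{document}
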